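\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pd}{\operatorname{pd}}
\newcommand{\den}{\operatorname{d}}
\newcommand{\cf}{\operatorname{cf}}

\title[Pinning down versus density: a short proof]
{Pinning down versus density:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a space $X$, let $\pd(X)$ be the least $\kappa$ such that, however one
chooses a neighborhood of each point, some set of at most $\kappa$ points
meets all the chosen neighborhoods. We give a short, self-contained proof of
the theorem of Juh\'asz, Soukup and Szentmikl\'ossy that these conditions are
equivalent:
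\begin{enumerate}[(1)]
\item every infinite cardinal $\kappa$ satisfies $2^\kappa<\kappa^{+\omega}$;
\item $\pd$ equals the density on all Hausdorff spaces;
\item $\pd$ equals the density on all 0-dimensional Hausdorff spaces.
\end{enumerate}
The counterexample needed when (1) fails is a union of arbitrarily chosen
small dense subsets of faces of a Cantor cube. It involves no ultrafilters,
reduced products or pseudopowers. The same space answers the Hausdorff case
of a problem of these authors on neat spaces.
\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
A {\em neighborhood assignment} on a space $X$ is a map $U$ that sends each
$x\in X$ to an open set containing $x$. A set {\em pins down} a family of
sets if it meets each of its members. The {\em pinning down number} $\pd(X)$
is the least infinite cardinal $\kappa$ such that the range of each
neighborhood assignment on $X$ is pinned down by at most $\kappa$ points.
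\end{definition}

The density $\den(X)$ is also taken to be infinite, and $\pd(X)\le\den(X)$.
Ignoring finite values loses nothing below: a finite Hausdorff space is
discrete, and an infinite one has infinitely many disjoint open sets.

Banakh and Ravsky \cite{BR}, who call $\pd(X)$ the foredensity, proved that
\begin{itemize}
\item $\pd(X)=\den(X)$ whenever $|X|<\aleph_\omega$;
\item each singular cardinal $\lambda$ is the density of a $T_1$ space $X$
with $\pd(X)=\cf(\lambda)$, which can be taken to be Hausdorff if
$\lambda\le 2^{2^{\cf(\lambda)}}$.
\end{itemize}
They asked whether a Hausdorff space with $\pd(X)<\den(X)$ exists in ZFC, and
whether a regular one can exist at all. Juh\'asz, Soukup and Szentmikl\'ossy
answered both questions with the following theorem.

\begin{theorem}[{\cite[Theorem 1.2]{JSS}}]\label{tm:main}
These conditions are equivalent:
\begin{enumerate}[(1)]
\item every infinite cardinal $\kappa$ satisfies $2^\kappa<\kappa^{+\omega}$;
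\item every Hausdorff space $X$ satisfies $\pd(X)=\den(X)$;
\item every 0-dimensional Hausdorff space $X$ satisfies $\pd(X)=\den(X)$.
\end{enumerate}
\end{theorem}

Our purpose is to simplify its proof. The hard implication is
$(3)\Rightarrow(1)$. The space built for it in \cite[Theorem 3.3]{JSS} comes
from Shelah's pseudopower. One fixes an ultrafilter and cofinal families in
reduced products, indexes an independent family by points, functions and
members of the ultrafilter, and translates its members along blocks of
ordinals to get a clopen base. Part of that construction serves to prescribe
the density and the size of the space, but the steps just listed remain when
this part is dropped. The later examples of \cite{JMSS} are obtained by
transforming that space.

We start instead from the topology on a cardinal $\lambda>\kappa$ whose proper
closed sets are the sets of size at most $\kappa$. It satisfies
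$\pd\le\kappa<\den$ as soon as no $\lambda$ of these sets form a cofinal
family under inclusion, but it is far from Hausdorff. We take a Cantor cube
with {\em one coordinate for each of these closed sets}, and replace each
point $\xi<\lambda$ by a small dense subset of the face on which all
coordinates containing $\xi$ vanish. The separation properties are inherited
from the cube, and both inequalities survive.

The closest constructions we know are in \cite{JSS2}. Example 2.14 there
declares the small subsets of a Cantor cube closed and pins down open sets
with one of many small dense sets; this gives a Urysohn space. Example 3.2
there assembles a subspace of a Cantor cube, for another purpose, from
countable sets that are dense on prescribed sets of coordinates.

For $(1)\Rightarrow(2)$ we claim only a shorter arrangement of known ideas.
The passage to neat subspaces is from \cite[Lemma 2.2]{JSS}, and the use of
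cofinal families is from \cite{BR} and \cite[Lemma 2.3]{JSS}. Here, as in
\cite{JSS}, a non-empty space is {\em neat} if its non-empty open sets all
have the same cardinality. The coarser topology and the case distinction of
\cite[Theorem 3.1]{JSS} are replaced by Posp\'\i\v{s}il's classical counting
of traces; compare \cite[Theorem 4.1]{JSS} and \cite[Theorem 2.7]{JSS2}.

Sections \ref{sc:prel} and \ref{sc:main} contain the whole proof of Theorem
\ref{tm:main} and rely on none of the cited results. Section \ref{sc:neat}
records a by-product: neat Hausdorff examples and neat 0-dimensional Hausdorff
examples of $\pd<\den$ occur in exactly the same cardinalities.

\section{Preliminary lemmas}\label{sc:prel}

From now on $\kappa$ and $\lambda$ are infinite cardinals. A family
$\mathcal A\subseteq[S]^{\le\kappa}$ is {\em cofinal} if each member of
$[S]^{\le\kappa}$ is contained in a member of $\mathcal A$, and
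$\cf([S]^{\le\kappa})$ is the least size of such a family. The four lemmas of
this section are known; we include their proofs.

\begin{lemma}\label{lm:cof}
The least $\lambda$ with $\cf([\lambda]^{\le\kappa})>\lambda$ is
$\kappa^{+\omega}$.
\end{lemma}

\begin{proof}
We first show by induction that $\cf([\lambda]^{\le\kappa})\le\lambda$ for
$\lambda<\kappa^{+\omega}$. If $\lambda\le\kappa$, then $\{\lambda\}$ is
cofinal. Otherwise $\lambda$ is regular and greater than $\kappa$, so
$[\lambda]^{\le\kappa}=\bigcup_{\kappa\le\alpha<\lambda}[\alpha]^{\le\kappa}$.
Take the union of the cofinal families that the inductive hypothesis gives
for these $\alpha$.

Now let $\lambda=\kappa^{+\omega}$ and
$\{a_\alpha:\alpha<\lambda\}\subseteq[\lambda]^{\le\kappa}$. For each
$n<\omega$ the set $\bigcup\{a_\alpha:\alpha<\kappa^{+n}\}$ has size at most
$\kappa^{+n}$, so it omits some $\xi_n<\lambda$. No $a_\alpha$ contains
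$\{\xi_n:n<\omega\}$.
\end{proof}

Next comes the simplest case of the Hewitt--Marczewski--Pondiczery theorem
\cite[Theorem 2.3.15]{E}.

\begin{lemma}\label{lm:hmp}
If $|J|\le2^\kappa$, then the Cantor cube $\{0,1\}^J$ has a dense subset of
size at most $\kappa$.
\end{lemma}

\begin{proof}
We may assume $J\subseteq\mathcal P(\kappa)$. Take the functions
$j\mapsto h(j\cap F)$, where $F\subseteq\kappa$ is finite and
$h:\mathcal P(F)\to\{0,1\}$. They form a dense set because finitely many
distinct members of $J$ have distinct traces on some finite $F$.
\end{proof}

The last two lemmas are essentially \cite[Lemma 2.2]{JSS} and
\cite[Lemma 2.1]{JMSS}.

\begin{lemma}\label{lm:neat}
If $\pd(X)\le\kappa<\den(X)$, then $\pd(Y)\le\kappa<\den(Y)$ for some neat
open $Y\subseteq X$.
\end{lemma}

\begin{proof}
Every non-empty open set contains a neat one, namely a non-empty open subset
of least size. So a maximal disjoint family $\mathcal U$ of neat open sets has
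dense union. Being disjoint, $\mathcal U$ lies in the range of a neighborhood
assignment, whence $|\mathcal U|\le\kappa$. Therefore $\den(Y)>\kappa$ for
some $Y\in\mathcal U$. Also $\pd(Y)\le\kappa$, since neighborhood assignments
on $Y$ extend to $X$.
\end{proof}

\begin{lemma}\label{lm:pin}
In a neat space $X$, each family $\mathcal U$ of at most $|X|$ non-empty open
sets is pinned down by at most $\pd(X)$ points.
\end{lemma}

\begin{proof}
Write $\mathcal U=\{U_\alpha:\alpha<|\mathcal U|\}$. Since $|U_\alpha|=|X|$,
we can recursively choose distinct points $x_\alpha\in U_\alpha$. Assign
$U_\alpha$ to $x_\alpha$, and $X$ to all remaining points.
\end{proof}

\section{The pinning down number and cofinal families}\label{sc:main}

We first see what an example says about its own cardinality.

\begin{theorem}\label{tm:nec}
Let $X$ be a neat space of size $\lambda$ with $\pd(X)\le\kappa<\den(X)$. Then
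$\cf([\lambda]^{\le\kappa})>\lambda$. If $X$ is Hausdorff, then also
$\lambda\le2^{2^\kappa}$.
\end{theorem}

\begin{proof}
Let $\mathcal A\subseteq[X]^{\le\kappa}$ have size at most $\lambda$. The open
sets $X\setminus\overline A$, for $A\in\mathcal A$, are non-empty, so by Lemma
\ref{lm:pin} some set of size at most $\kappa$ meets them all. That set is
contained in no member of $\mathcal A$. Hence $\mathcal A$ is not cofinal.

If $X$ is Hausdorff, fix disjoint open sets $U_{xy}\ni x$ and $U_{yx}\ni y$
for each pair $\{x,y\}$ of distinct points. By Lemma \ref{lm:pin}, some
$B\in[X]^{\le\kappa}$ meets all the sets $U_{xy}\cap U_{xz}$ with $x\in X$ and
$y,z\in X\setminus\{x\}$. Put
\[
T(x)=\{B\cap U_{xy}:y\ne x\}.
\]
Any two members of $T(x)$, equal or not, intersect. For $x\ne y$, however,
$B\cap U_{xy}\in T(x)$ is disjoint from $B\cap U_{yx}\in T(y)$. So
$T:X\to\mathcal P(\mathcal P(B))$ is injective.
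\end{proof}

The construction is a converse to this, with one exponential fewer.

\begin{theorem}\label{tm:ex}
If $\kappa<\lambda\le2^\kappa$ and $\cf([\lambda]^{\le\kappa})>\lambda$, then
some dense subspace $X$ of a Cantor cube satisfies $\pd(X)\le\kappa<\den(X)$.
\end{theorem}

\begin{proof}
Put $I=[\lambda]^{\le\kappa}$ and $K=\{0,1\}^I$. Note that
$|I|\le(2^\kappa)^\kappa=2^\kappa$. For $\xi<\lambda$, the face
\[
K_\xi=\{x\in K: x(a)=0\text{ for all $a\in I$ with }\xi\in a\}
\]
is itself a Cantor cube with at most $2^\kappa$ coordinates. By Lemma
\ref{lm:hmp} it has a dense subset $D_\xi$ of size at most $\kappa$. Our space
is
\[
X=\bigcup_{\xi<\lambda}D_\xi .
\]

\begin{claim}\label{cl:meet}
For each non-empty open $V\subseteq K$ there is $a_V\in I$ such that $V$ meets
$D_\xi$ for all $\xi\in\lambda\setminus a_V$. In particular, $X$ is dense in
$K$.
\end{claim}

\begin{proof}
Choose a finite $F\subseteq I$ and $s:F\to\{0,1\}$ such that $V$ contains
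every point extending $s$, and put $a_V=\bigcup F$. If $\xi\notin a_V$, the
extension of $s$ by zeros belongs to $V\cap K_\xi$. Hence $V$ meets $D_\xi$.
\end{proof}

\begin{claim}\label{cl:d}
$\den(X)>\kappa$.
\end{claim}

\begin{proof}
Any $S\in[X]^{\le\kappa}$ is contained in $\bigcup_{\xi\in a}D_\xi$ for some
$a\in I$. Then all points of $S$ vanish at the coordinate $a$. So $S$ misses
the open set $\{x\in X:x(a)=1\}$, which is non-empty by Claim \ref{cl:meet}.
\end{proof}

\begin{claim}\label{cl:pd}
Each family $\mathcal V$ of at most $\lambda$ non-empty open subsets of $K$ is
pinned down by at most $\kappa$ points of $X$.
\end{claim}

\begin{proof}
The family $\{a_V:V\in\mathcal V\}$ is too small to be cofinal, so some
$b\in I$ is contained in no $a_V$. By Claim \ref{cl:meet}, the set
$\bigcup_{\xi\in b}D_\xi$ meets every $V\in\mathcal V$, and its size is at
most $\kappa$.
\end{proof}

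Since $|X|\le\lambda$, the last claim gives $\pd(X)\le\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
$(1)\Rightarrow(2)$. Suppose that $X$ is Hausdorff and
$\kappa=\pd(X)<\den(X)$. Take $Y$ as in Lemma \ref{lm:neat}. By Theorem
\ref{tm:nec} and Lemma \ref{lm:cof},
\[
\kappa^{+\omega}\le|Y|\le2^{2^\kappa}.
\]
But two applications of (1) give
$2^{2^\kappa}<(2^\kappa)^{+\omega}=\kappa^{+\omega}$.

$(2)\Rightarrow(3)$ is immediate.

$(3)\Rightarrow(1)$. If $2^\kappa\ge\kappa^{+\omega}$, then by Lemma
\ref{lm:cof} we may apply Theorem \ref{tm:ex} with $\lambda=\kappa^{+\omega}$.
Subspaces of Cantor cubes are 0-dimensional and Hausdorff, so (3) fails.
\end{proof}

\section{Neat examples of a given cardinality}\label{sc:neat}

A separate result of Juh\'asz, Soukup and Szentmikl\'ossy
\cite[Theorem 1.3]{JSS} shows that having a neat space of regular size with
$\pd<\den$ is equiconsistent with having a 0-dimensional Hausdorff one. They
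ask in \cite[Problem 3.7]{JSS}, for arbitrary spaces and for Hausdorff spaces,
whether this can be improved to an equivalence. For Hausdorff spaces it can,
one cardinal at a time.

\begin{theorem}\label{tm:neat}
For each infinite cardinal $\lambda$ these conditions are equivalent:
\begin{enumerate}[(a)]
\item there is $\kappa$ with $\kappa<\lambda\le2^\kappa$ and
$\cf([\lambda]^{\le\kappa})>\lambda$;
\item some neat 0-dimensional Hausdorff space of size $\lambda$ has
$\pd<\den$;
\item some neat Hausdorff space of size $\lambda$ has $\pd<\den$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (b). Keep the notation of the proof of Theorem \ref{tm:ex},
and view $K$ as a group under addition modulo 2. Let $G$ be the subgroup
generated by $X$ and any $\lambda$ points of $K_0$. Then $|G|=\lambda$, and
$G$ is neat because each of its non-empty open sets contains a coset of a
subgroup of finite index. Claim \ref{cl:pd} gives $\pd(G)\le\kappa$. Any
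$S\in[G]^{\le\kappa}$ lies in the group generated by
$\bigcup_{\xi\in a}K_\xi$ for some $a\in I$, so its points vanish at $a$. As
$G$ is dense in $K$, it follows that $\den(G)>\kappa$.

(b) $\Rightarrow$ (c) is immediate.

(c) $\Rightarrow$ (a). Let $\nu$ be the pinning down number of the given
space. By Theorem \ref{tm:nec}, $\nu<\lambda\le2^{2^\nu}$ and
$\cf([\lambda]^{\le\nu})>\lambda$. If $\lambda\le2^\nu$, take $\kappa=\nu$.
Otherwise take $\kappa=2^\nu$, so that $\kappa<\lambda\le2^\kappa$. A cofinal
family of size at most $\lambda$ in $[\lambda]^{\le\kappa}$ would give
$|[\lambda]^{\le\nu}|\le\lambda\cdot\kappa^\nu=\lambda$, which is impossible.
\end{proof}

The space $G$ is an abelian topological group. That the failure of (1) yields
such a group with $\pd<\den$ was first proved in \cite[Theorem 1.2]{JMSS}, by
means of free abelian topological groups.

\end{document}
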